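\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}_{\max}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Wedderburn--Artin theorem for semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the infinite congruence-simple semirings with the descending chain condition on left and on right ideals, assuming neither a zero nor a one. They are the matrix rings over division rings, the simple lattice-ordered groups, certain positive cones of real fields, and `dense' semirings of operators attached to a finite matrix over the max-plus integers or over a group with an absorbing element. If a zero is present, a chain condition on one side, descending or ascending, forces a congruence-simple semiring to be a ring or to be finite.

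Both results rest on a classification of the congruence-simple semirings with minimal one-sided ideals. We also settle the question of isomorphy for these semirings.
\end{abstract}

\section{Introduction and main result}

The structure theory of rings starts from two theorems. The Wedderburn--Artin theorem describes the simple artinian rings, and Jacobson's structure theorem describes the simple rings with a minimal one-sided ideal by dual pairs of vector spaces (see~\cite{ja}). For semirings, the role of the simple rings is played by the congruence-simple semirings. The commutative ones were determined in~\cite{bhjk}, apart from a class of semirings of positive reals. After work of Monico~\cite{mo}, Zumbr\"agel~\cite{zu} classified the finite ones with zero as dense semirings of endomorphisms of finite lattices. Finite semirings without zero were taken up by Kendziorra and Zumbr\"agel~\cite{kz}.

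The classification results we know for infinite noncommutative semirings need more than a chain condition. Katsov, Nam and Zumbr\"agel treat left artinian semirings with zero that admit infinite sums~\cite[Corollary 4.7]{knz}. They also treat semirings with zero and one that are both ideal-simple and congruence-simple and have a projective minimal one-sided ideal~\cite[Theorem 5.11]{knz}. Subtractive semirings are studied in~\cite{knt} and compact ones in~\cite{sz}. Subclasses of the additively idempotent semirings with an absorbing element are characterized by semimodules in~\cite{kkn1,kkn2}. Here we prove both classical theorems for semirings in general.

\begin{defn}
A \emph{semiring} is a nonempty set $R$ with a commutative associative addition and an associative multiplication that distributes over addition from both sides. It is \emph{congruence-simple} if it has exactly two congruences, namely equality and the \emph{total} congruence $R\times R$.

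An element $w$ is \emph{absorbing} if $wR=Rw=\{w\}$. An absorbing element that is neutral for addition is a \emph{zero}. If addition is idempotent, $x\le y$ means $x+y=y$.
\end{defn}

Products of subsets are taken elementwise, so $AB=\{ab\mid a\in A,\ b\in B\}$.

\begin{defn}
A \emph{left ideal} of $R$ is a nonempty subset $L$ with $L+L\subseteq L$ and $RL\subseteq L$. It is \emph{minimal} if $|L|\ge2$ and no left ideal is properly contained in $L$, except $\{w\}$ when $R$ has an absorbing element $w$. We call $R$ \emph{left artinian} (\emph{left noetherian}) if its left ideals satisfy the descending (ascending) chain condition. The right-hand notions are symmetric, and \emph{artinian} means left and right artinian.
\end{defn}

A \emph{division semiring} is a semiring $D$ with $|D|\ge2$ whose multiplicative semigroup is a group $G$, or a group $G$ with an absorbing element adjoined. The following ones will serve as scalars.

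\begin{exmp}\label{list}
\begin{enumerate}
\item Division rings.
\item The Boolean semiring $\B=\{0,1\}$, where $1+1=1$.
\item The semiring $\T=\{1,\infty\}$, where $\infty$ is absorbing and every sum is $\infty$.
\item For any group $G$, the semiring $V(G)=G\cup\{\infty\}$, where $\infty$ is absorbing, $x+x=x$, and $x+y=\infty$ for $x\ne y$.
\item \emph{Simple $\ell$-groups}, that is, lattice-ordered groups with exactly two normal convex $\ell$-subgroups, with $x+y:=x\vee y$. One of them is $\Zm=(\Z,\max,+)$.
\item The \emph{cones} $P(K,X)=\{a\in K\mid \sigma(a)>0\text{ for all }\sigma\in X\}$. Here $K$ is a field, and $X$ is a nonempty set of embeddings $K\to\R$ that is compact under pointwise convergence.
\end{enumerate}
\end{exmp}

A \emph{right semimodule} over $D$ is a commutative semigroup $M$ with a biadditive action $M\times D\to M$ such that $(xd)d'=x(dd')$ and $x1=x$. Left semimodules are defined in the same way. Subsemimodules are nonempty.

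\begin{defn}
A \emph{dual pair} over a division semiring $D$ consists of a right semimodule $M$, a left semimodule $N$ and a biadditive map $\pr{\,}{}:N\times M\to D$ with $\pr{dy}{xd'}=d\pr yx d'$. This map must take the value $1$, separate the points of $M$, and separate the points of $N$. The pair has \emph{finite type} if $M$ and $N$ have finitely many $G$-orbits.

Let $\End(M,N)$ be the semiring, under pointwise addition and composition, of all maps $r:M\to M$ that have an adjoint $N\to N$, $y\mapsto yr$, with $\pr y{rx}=\pr{yr}x$. It contains the maps
\[x\otimes y:\ m\mapsto x\pr ym\qquad(x\in M,\ y\in N).\]
Let $F$ be the set of their nonempty finite sums. A subsemiring $R\subseteq\End(M,N)$ is \emph{dense} if $F\subseteq R$.
\end{defn}

Over $\B$ with $M$ finite this is the notion of density in~\cite{zu}. Over $\Zm$ and $V(G)$, a pair of finite type is just the column space and the row space of a finite matrix (Remark~\ref{matrices}). Our main result is the following.

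\begin{thm}\label{main}
An infinite artinian semiring is congruence-simple if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item a matrix ring $\Mat_n(D)$ over an infinite division ring $D$;
\item a simple $\ell$-group or a cone $P(K,X)$;
\item a dense subsemiring of $\End(M,N)$, for a dual pair of finite type over $\Zm$;
\item a dense subsemiring of $\End(M,N)$, for a dual pair of finite type over $V(G)$ with $G$ infinite, in which every element lies above some $x\otimes y$.
\end{enumerate}
\end{thm}

All four classes contain artinian semirings. In (3) and (4) the chain condition remains a hypothesis: we do not claim that every such dense semiring satisfies it. The theorem becomes false if the condition is imposed on one side only (Example~\ref{onesided}). With a zero, however, one side is enough, and the ascending condition works as well.

\begin{thm}\label{zero}
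Let $R$ be a congruence-simple semiring with zero that is not a ring. If $R$ is left artinian or left noetherian, then $R$ is finite.
\end{thm}

Thus the left artinian congruence-simple semirings with zero are exactly the matrix rings over division rings, the zero multiplication rings of prime order, and the finite semirings listed in~\cite[Theorem 1.7]{zu}. In particular the noetherian lattices of~\cite[Corollary 4.7]{knz} are finite.

Behind both theorems is a structure theorem without chain conditions.

\begin{defn}
A dense subsemiring $R\subseteq\End(M,N)$ is \emph{bounded} if:
\begin{itemize}
\item[(B1)] for each $r\in R$ there is $f\in F$ with $r+f\in F$;
\item[(B2)] $R=F\cup(F+R)$;
\item[(B3)] if $D$ has no absorbing element, then for all $x,x'\in M$ there are $z\in M$ and $d\in D$ with $x+z=x'd$, and symmetrically for $N$.
\end{itemize}
\end{defn}

\begin{thm}\label{structure}
For a semiring $R$ with $|R|>2$ and $|RR|>1$ the following are equivalent:
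\begin{enumerate}
\item $R$ is congruence-simple and has a minimal left ideal and a minimal right ideal.
\item $R$ is isomorphic to a bounded dense subsemiring of $\End(M,N)$, for a dual pair over one of the semirings $D$ of Example~\ref{list}.
\end{enumerate}
The triple $(D,M,N)$ is determined by $R$ up to isomorphism.
\end{thm}

Section~\ref{easy} shows that the semirings in Theorems~\ref{main} and~\ref{structure} are congruence-simple. Section~\ref{hard} proves the converse for Theorem~\ref{structure}, and Section~\ref{chain} draws the consequences of the chain conditions. Section~\ref{family} contains the uniqueness statement and examples.

\section{Semirings of operators}\label{easy}

Let $(M,N)$ be a dual pair over a division semiring $D$, and fix $x_0\in M$ and $y_0\in N$ with $\pr{y_0}{x_0}=1$.

Since the pairing separates points, we may view the elements of $M$ as functions $N\to D$ with pointwise operations, and vice versa. It also follows that adjoints are unique, and that the elements of $\End(M,N)$ and their adjoints are linear. The product $\otimes$ is biadditive, and
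\begin{equation}\label{rules}
xd\otimes y=x\otimes dy,\qquad r(x\otimes y)=rx\otimes y,\qquad (x\otimes y)r=x\otimes yr .
\end{equation}
So $F$ is a two-sided ideal of every dense semiring.

If $D$ has an absorbing element $w$, then $w_M:=xw$ and $w_N:=wy$ are the constant functions with value $w$, and so do not depend on $x$ and $y$. The operator $w_M\otimes y$ is then the constant map onto $w_M$, which is absorbing in $\End(M,N)$. We call the elements other than $w_M$ and $w_N$ \emph{regular}. If $D$ has no absorbing element, all elements are called regular. A regular element takes a value in $G$, so by scaling it takes the value $1$.

\begin{lem}\label{corner}
Let $R$ be dense and $e:=x_0\otimes y_0$. Then $e$ is idempotent, and the maps
\[d\mapsto x_0d\otimes y_0,\qquad x\mapsto x\otimes y_0,\qquad y\mapsto x_0\otimes y\]
are additive bijections of $D$, $M$, $N$ onto $eRe$, $Re$, $eR$. They turn the product of $D$, the actions of $D$ and $R$, and the pairing into multiplication in $R$. The ideals $Re$ and $eR$ are minimal.
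\end{lem}

\begin{proof}
The maps are injective because $(x\otimes y_0)x_0=x$, $y_0(x_0\otimes y)=y$ and $\pr{y_0}{x_0d}=d$. Their images and their compatibility with products are read off from~\eqref{rules}. In particular $|Re|\ge|D|\ge2$. If $x$ is regular, say $\pr yx=1$, then $(x'\otimes y)(x\otimes y_0)=x'\otimes y_0$ for all $x'\in M$. So $x\otimes y_0$ generates the left ideal $Re$, which is therefore minimal. The argument for $eR$ is symmetric.
\end{proof}

The next criterion extends~\cite[Proposition 2.3]{zu}. Conditions like (B2) occur for endomorphisms of semilattices in~\cite{jk,kz}.

\begin{prop}\label{criterion}
A dense subsemiring $R\subseteq\End(M,N)$ is congruence-simple if and only if $D$ is congruence-simple and $R$ is bounded.
\end{prop}

\begin{proof}
Suppose that $D$ is congruence-simple and $R$ is bounded. Let $\sim$ be a congruence with $r\sim s$ for some $r\ne s$. Choose $x_1,y_1$ such that $a:=\pr{y_1}{rx_1}$ differs from $b:=\pr{y_1}{sx_1}$. Multiplying by $x\otimes y_1$ on the left and by $x_1\otimes y$ on the right gives $xa\otimes y\sim xb\otimes y$ for all $x,y$. By~\eqref{rules}, the pairs $(d,d')$ with $xd\otimes y\sim xd'\otimes y$ for all $x,y$ form a congruence on $D$. It contains $(a,b)$, so it is total:
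\begin{equation}\label{collapse}
xd\otimes y\sim x\otimes y\qquad(x\in M,\ y\in N,\ d\in D).
\end{equation}

We claim that all $x\otimes y$ are congruent. If $D$ has an absorbing element $w$, take $d=w$ in~\eqref{collapse}. Otherwise, $d=1+1$ shows that the classes $[x\otimes y]$ are additively idempotent. An equation $x+z=x'd$ as in (B3) gives $[x\otimes y]+[z\otimes y]=[x'\otimes y]$, and hence $[x\otimes y]+[x'\otimes y]=[x'\otimes y]$. Exchanging $x$ and $x'$ shows $[x\otimes y]=[x'\otimes y]$. The same argument applies to the second factor, and the claim follows.

The common class $c$ satisfies $c+c=c$, so it contains $F$. For $t\in R$ we have $[t]+c=c$ by (B1) and $[t]+c=[t]$ by (B2). Hence $\sim$ is total.

Conversely, let $R$ be congruence-simple. For a congruence $\theta$ on $D$, put $r\sim s$ if $\pr y{rx}\mathrel\theta\pr y{sx}$ for all $x,y$. This is a congruence on $R$, and $x_0d\otimes y_0\sim x_0d'\otimes y_0$ holds if and only if $d\mathrel\theta d'$. So $\theta$ is equality or total.

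Next consider the Bourne congruence~\cite{bo} of $F$, which relates $r$ and $s$ if $r+f=s+f'$ for some $f,f'\in F$. It identifies all elements of $F$, and $|F|\ge2$, so it is total. This gives (B1). The set $J=F\cup(F+R)$ satisfies $(J+R)\cup RJ\cup JR\subseteq J$. Collapsing $J$ to a point is therefore a congruence, whence $J=R$. This is (B2).

Finally let $D=G$. Write $x\preceq x'$ if $x+z=x'd$ for some $z\in M$ and $d\in D$. This relation is reflexive, as $x+x=x(1+1)$. It is transitive and preserved by $R$. It is also preserved by addition, since $x+z=x'd$ implies
\[(x+u)+(z+x'+ud)=(x'+u)(d+1).\]
Let $\approx$ be the associated equivalence, and note that $x\approx xd$ for all $d$. The relation `$rx\approx sx$ for all $x\in M$' is a congruence on $R$. It identifies all the elements $x_0d\otimes y_0$, so it is total. Applying $x\otimes y_0$ and $x'\otimes y_0$ to $x_0$ yields $x\approx x'$. Together with the symmetric argument for $N$ this proves (B3).
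\end{proof}

\begin{rem}\label{bounded}
Over $V(G)$, condition (B1) always holds, with $f$ the absorbing element. So $R$ is bounded if and only if each of its elements lies above some $x\otimes y$.

Over $\Zm$, every dense semiring of a pair of finite type is bounded. Indeed, the order of $M$, of $N$ and of $\End(M,N)$ can be tested on orbit representatives, hence by finitely many inequalities between integers. This gives (B3). It also shows that any $r$ lies between $x_0d\otimes y_0$ and $x_0d'\otimes y_0$ for suitable $d,d'$, which gives (B1) and (B2).
\end{rem}

\begin{lem}\label{listsimple}
The semirings of Example~\ref{list} are congruence-simple.
\end{lem}

\begin{proof}
This is clear for division rings, $\B$ and $\T$. In $V(G)$, if $x\sim y$ with $x\in G$ and $x\ne y$, then $x=x+x\sim x+y=\infty$. Multiplying by the elements of $G$ shows that $\sim$ is total.

In an $\ell$-group, a semiring congruence also respects inverses and therefore meets. So semiring congruences correspond to normal convex $\ell$-subgroups.

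Let $P=P(K,X)$. By compactness $K=P-P$, and for $x\in P$ there are positive rationals $q,q'$ with $x-q\in P$ and $q'-x\in P$. If a congruence $\sim$ is not equality, then $\{x-y\mid x\sim y\}$ is a nonzero ideal of $K$. So $y+1\sim y$ for some $y\in P$. Adding $n-y\in P$, for a large integer $n$, gives $n+1\sim n$. Hence $2n\sim n$ and $2\sim1$. So the quotient is additively idempotent, and all positive rationals are congruent to $1$. Thus $[1]=[q]\le[x]\le[q']=[1]$ for every $x\in P$.
\end{proof}

The results of this section prove $(2)\Rightarrow(1)$ in Theorem~\ref{structure}. Since matrix rings over division rings are simple, they also prove the `if' part of Theorem~\ref{main}.

\section{Congruence-simple semirings with minimal ideals}\label{hard}

We determine the congruence-simple division semirings, find one of them as a corner $eRe$ of $R$, and then represent $R$ on the pair $(Re,eR)$. We often use that a homomorphism defined on a congruence-simple semiring is injective or constant.

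\subsection{Division semirings}

Simple division semirings were studied by Polin~\cite{po}, and the commutative ones are covered by~\cite{bhjk}. We claim no novelty for the following list, but prove it in the form that we need. The argument with extreme points goes back to Kadison~\cite{ka}.

\begin{prop}\label{division}
Every congruence-simple division semiring $D$ is isomorphic to one in Example~\ref{list}.
\end{prop}

\begin{proof}
Suppose first that $D$ has an absorbing element $w$. Then $w+w=w(1+1)=w$, and $x\mapsto x+w$ is an endomorphism of $D$ that agrees on $x$ and $x+w$. If it is injective, $w$ is a zero. If it is constant, $x+w=w$ for all $x$.

Let $w$ be a zero. If $x+y=0$ for some $x\ne0$, then $1$ has an additive inverse and $D$ is a division ring. Otherwise sending $G$ to $1$ defines a homomorphism onto $\B$, so $D\cong\B$.

Let $x+w=w$ for all $x$, and write $w=\infty$. If $1+1=\infty$, then $(1+g)^2=1+g+g+g^2=\infty$ for $g\in G$, so $1+g=\infty$. All sums are then $\infty$, the partition $\{G,\{\infty\}\}$ is a congruence, and $D\cong\T$.

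If $1+1\ne\infty$, write $x\sim y$ when $x+y\ne\infty$, for $x,y\in G$. This relation is reflexive and symmetric. It is transitive, because
\[(x+y)y^{-1}(y+z)=x+xy^{-1}z+y+z\]
has $x+z$ as a subsum. Moreover $x\sim y$ implies $x+y\sim x$, since $(x+y)(1+1)\ne\infty$. So if $x\sim y$ and $z\in G$, then either $x+z\sim x\sim y\sim y+z$, or both sums are $\infty$. Hence $\sim$, with $\{\infty\}$ as a further class, is a congruence. It must be equality, which means that $D=V(G)$.

Now suppose that $D=G$. If $1+1=1$, then $D$ is an $\ell$-group, and it is simple by the proof of Lemma~\ref{listsimple}. So let $1+1\ne1$. The sums $n=1+\dots+1$ are central. They are pairwise distinct, since otherwise one of them would be additively idempotent, and dividing by it would give $1+1=1$. Thus $D$ contains the positive rationals.

The relation `$x+z=ny$ for some $z\in D$ and some integer $n\ge1$' is a preorder compatible with both operations. Its equivalence identifies $1$ and $2$, so it is total. Hence for each $x\in D$ there are positive integers $n,n'$ and $z,z'\in D$ with
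\begin{equation}\label{arch}
x+z=n,\qquad 1+z'=n'x .
\end{equation}
The congruence `$x+z=y+z$ for some $z$' does not identify $1$ and $2$, since~\eqref{arch} would then give $1+n=2+n$ for some $n$. So addition is cancellative, and $D$ embeds in its ring of differences $A$, which is a $\Q$-algebra. As $D$ has no additive idempotent, $0\notin D$, and $D\cap\Q$ is the set of positive rationals. An ideal $I$ of $A$ yields the congruence $x-y\in I$ on $D$, so $A$ is a simple ring.

Let $\Sigma$ be the set of $\Q$-linear maps $\phi:A\to\R$ with $\phi(1)=1$ and $\phi(D)\subseteq[0,\infty)$. By~\eqref{arch}, it is a compact convex subset of $\R^A$ whose elements are strictly positive on $D$. Also by~\eqref{arch},
\[p(a):=\inf\{q\in\Q\mid q-a\in D\}\]
is a finite sublinear functional on the $\Q$-vector space $A$. Every $\Q$-linear $\phi\le p$ lies in $\Sigma$. By the Hahn--Banach theorem, for each $a$ there is such a $\phi$ with $\phi(-a)=p(-a)$. So $\Sigma\ne\emptyset$. Furthermore, if $\phi(a)>0$ for all $\phi\in\Sigma$, then $p(-a)<0$, and hence $a\in D$.

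Let $\phi$ be an extreme point of $\Sigma$. For $a\in D$ put $\phi_a(x):=\phi(xa)/\phi(a)$, so that $\phi_a\in\Sigma$. Choose $b\in D$ and $n$ with $a+b=n$. Then $\phi=\frac{\phi(a)}n\phi_a+\frac{\phi(b)}n\phi_b$, whence $\phi_a=\phi$. So $\phi$ is a ring homomorphism.

The set $X$ of ring homomorphisms in $\Sigma$ is closed, hence compact, and it is nonempty by the Krein--Milman theorem. Thus the simple ring $A$ embeds in $\R$ and is a field. The function $\phi\mapsto\phi(a)$ attains its minimum on $\Sigma$ at an extreme point, hence on $X$. Therefore $D=P(A,X)$.
\end{proof}

\subsection{Existence of a division corner}

In this subsection $R$ is congruence-simple with $|R|>2$ and $|RR|>1$. The letter $w$ denotes the absorbing element of $R$, if there is one. For $A\subseteq R$ we put $A^\circ:=A\setminus\{w\}$, and $A^\circ:=A$ if there is no absorbing element.

An element $z$ is \emph{left absorbing} if $zR=\{z\}$, and \emph{right absorbing} if $Rz=\{z\}$. Such an element is additively idempotent. So the one-element left ideals are the sets $\{z\}$ with $z$ right absorbing. We call $R$ \emph{balanced} if each left or right absorbing element is absorbing. This holds whenever $w$ exists, since then $z=zw=w$ or $z=wz=w$.

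\begin{lem}\label{faithful}
Let $R$ be balanced. The following statements and their left--right duals hold.
\begin{enumerate}
\item If $x\in R^\circ$, then $|Rx|\ge2$.
\item If $L$ is a left ideal with $L^\circ\ne\emptyset$ and $r\ne s$, then $rl\ne sl$ for some $l\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the congruence `$rx=ry$ for all $r\in R$' is equality (compare~\cite[Lemma 6]{mo}). Otherwise it is total, so $\psi(r):=rx$ does not depend on $x$. The map $\psi$ is additive, and
\[\psi(rs)=\psi(r)=\psi(\psi(r))=\psi(r)\psi(s).\]
Thus $\psi$ is an idempotent endomorphism. It is not constant, as $|RR|>1$, so it is the identity. Then $rx=r$ for all $r,x$. So addition is idempotent, and every additive congruence is a semiring congruence. For an element $a$ that is not greatest, the set $\{x\mid x\le a\}$ and its complement are the classes of such a congruence. This contradicts $|R|>2$.

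(1) If $Rx=\{z\}$, then $z$ is right absorbing, so $z=w$. Hence $rx=rw$ for all $r$, and $x=w$.

(2) The relation `$rl=sl$ for all $l\in L$' is a congruence. By (1) it is not total.
\end{proof}

The construction of the group in the next proof is Clifford's argument for semigroups~\cite{cl}.

\begin{prop}\label{idempotent}
If $R$ has a minimal left ideal $L$ and a minimal right ideal $Q$, then $eRe$ is a division semiring for some idempotent $e\in R$.
\end{prop}

\begin{proof}
If $z$ is right absorbing and $l\in L$, then $\{zl\}$ is a left ideal properly contained in $L$, so $w$ exists. The same follows from $Q$ if there is a left absorbing element. Hence $R$ is balanced. By Lemma~\ref{faithful}(1), $Rx=L$ for all $x\in L^\circ$, and $yR=Q$ for all $y\in Q^\circ$.

We may assume that $xy\in R^\circ$ for some $x\in L^\circ$ and $y\in Q^\circ$. This is automatic if there is no absorbing element. Otherwise take any such $x,y$. Lemma~\ref{faithful}(2), applied to $Ry$ and to $x\ne w$, gives $r$ with $xry\ne w$. Every $u\in(Lr)^\circ$ satisfies $Ru=Lr$, so $Lr$ is a minimal left ideal, and we replace $L$ by it.

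Since $x\in Rx'$ and $y\in y'R$ for all $x'\in L^\circ$ and $y'\in Q^\circ$, it follows that $L^\circ Q^\circ\subseteq R^\circ$.

Put $H:=QL\subseteq Q\cap L$. As $|Q|\ge2$, Lemma~\ref{faithful}(2) shows that $|H|\ge2$. By the preceding paragraph, $H^\circ$ is closed under multiplication. For $a\in H^\circ$, the left ideal $La\subseteq L$ contains $a^2\in R^\circ$, so $La=L$. Likewise $aQ=Q$. Hence $Ha=H=aH$, and so $H^\circ a=H^\circ=aH^\circ$. This makes $H^\circ$ a group. Its identity $e$ satisfies $Re=L$ and $eR=Q$, so $eRe=(eR)(Re)=H$ is a division semiring.
\end{proof}

\subsection{A density result}

\begin{prop}\label{density}
Let $R$ be congruence-simple, and let $e\in R$ be an idempotent such that $D:=eRe$ is a division semiring. Then $M:=Re$ and $N:=eR$ form a dual pair over $D$ under $\pr yx:=yx$. Left multiplication embeds $R$ as a dense subsemiring of $\End(M,N)$.
\end{prop}

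\begin{proof}
Put $r\sim s$ if $yrx=ysx$ for all $y\in N$ and $x\in M$. This is a congruence on $R$. Taking $x=y=e$ shows that it distinguishes the elements of $D$, so it is equality.

If $x,x'\in M$ satisfy $yx=yx'$ for all $y\in N$, then $x\sim x'$, and so $x=x'$. The same holds for $N$, and $\pr ee$ is the identity of $D$. Thus we have a dual pair. The map $x\mapsto rx$ has the adjoint $y\mapsto yr$, and it determines $r$ because $\sim$ is equality. Finally, the element $xy\in R$ acts as $x\otimes y$.
\end{proof}

We can now prove $(1)\Rightarrow(2)$ in Theorem~\ref{structure}. By Propositions~\ref{idempotent} and~\ref{density}, $R$ is dense over a division semiring $D$. By Proposition~\ref{criterion}, $R$ is bounded and $D$ is congruence-simple. By Proposition~\ref{division}, $D$ occurs in Example~\ref{list}. Uniqueness is shown in Proposition~\ref{iso}.

\section{Chain conditions}\label{chain}

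\subsection{Semimodules with the descending chain condition}

\begin{lem}\label{transfer}
Let $R\subseteq\End(M,N)$ be dense. If $R$ is left artinian (left noetherian), then the subsemimodules of $N$ satisfy the descending (ascending) chain condition.
\end{lem}

\begin{proof}
For a subsemimodule $N'$, the set $\{r\in R\mid Nr\subseteq N'\}$ is a left ideal. It contains $x_0\otimes y$ if and only if $y\in N'$. So a strict chain of subsemimodules yields a strict chain of left ideals.
\end{proof}

By Ramsey's theorem, every infinite partially ordered set contains a sequence of distinct elements $y_1,y_2,\dots$ such that either
\[\text{(i) } y_l\not\le y_k\text{ whenever }k<l,\qquad\text{or}\qquad\text{(ii) } y_1>y_2>\cdots.\]
We call it a \emph{Ramsey sequence}. In a semilattice, no term of a Ramsey sequence is a sum of later terms. So the tails of the sequence generate a strictly descending chain, and we obtain the following lemma.

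\begin{lem}\label{semilattice}
A semilattice with the descending chain condition on subsemilattices is finite.\qed
\end{lem}

\begin{prop}\label{dcc}
Let $(M,N)$ be a dual pair over a semiring $D$ of Example~\ref{list}. Assume \textup{(B3)}, and assume that the subsemimodules of $N$ satisfy the descending chain condition.
\begin{enumerate}
\item If $D$ is a division ring, then $N$ has finite dimension.
\item If $D$ is $\B$ or $\T$, then $N$ is finite.
\item If $D$ is $V(G)$ or $\Zm$, then $N$ has finitely many orbits.
\item If $D$ is a cone, or a simple $\ell$-group not isomorphic to $\Zm$, then $N$ is a single orbit.
\end{enumerate}
\end{prop}

\begin{proof}
(1) is clear, since $N$ is a vector space.

(2) Over $\B$, the subsemimodules are the subsemilattices that contain the least element, so Lemma~\ref{semilattice} applies. Over $\T$, every subset containing $w_N$ is a subsemimodule.

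(3) Suppose that there are infinitely many orbits. It suffices to find a sequence in $N$ in which no term is a linear combination of later terms.

Let $D=V(G)$. Viewing elements of $N$ as functions, $y\le y'$ means that $y$ agrees with $y'$ wherever $y'$ has a value in $G$. So if $gy\le y'$ and $hy\le y'$, with $g,h\in G$ and $y'$ regular, then $g=h$. It follows that the orbits of regular elements are partially ordered by
\[Gy\le Gy'\quad:\Longleftrightarrow\quad gy\le y'\text{ for some }g\in G .\]
Choose a Ramsey sequence of orbits $Gy_k$. In case (ii), choose the representatives so that $y_1>y_2>\cdots$. Suppose that $y_k=\sum_ig_iy_{n_i}$ with all $n_i>k$. Then $g_i\in G$, as $y_k$ is regular, and $g_iy_{n_i}\le y_k$. This is impossible in case (i). In case (ii) we also have $y_{n_i}\le y_k$, so every $g_i$ is $1$. Then $y_k\le y_{k+1}$, a contradiction.

Let $D=\Zm$, written multiplicatively with generator $g>1$. Call $y\in N$ \emph{reduced} if $y\le y_0$ and $gy\not\le y_0$. By (B3), each orbit has an element below $y_0$. The exponents $c$ with $g^cy\le y_0$ are bounded above, so each orbit has a reduced element. Choose a Ramsey sequence $y_1,y_2,\dots$ of reduced elements, and suppose that $y_k=\sum_ig^{c_i}y_{n_i}$ with all $n_i>k$. All $c_i$ are at most $0$, because the $y_{n_i}$ are reduced. Some $c_i$ equals $0$, because $y_k$ is reduced. For this $i$ we have $y_{n_i}\le y_k$, which excludes (i). In case (ii) we get $y_k\le y_{k+1}$, again a contradiction.

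(4) Suppose that $y,y'\in N$ lie in different orbits. Then $x\mapsto\pr{y'}x\pr yx^{-1}$ is not constant. Choose $x_1,x_2$ at which it has different values, scaled so that $\pr y{x_1}=\pr y{x_2}=1$, and scale $y'$ so that $\pr{y'}{x_1}=1$. Evaluation at $x_1$ and $x_2$ maps $N$ onto a subsemimodule $W\subseteq D^2$. It inherits the descending chain condition, and it contains $(1,1)$ and $(1,c)$ with $c\ne1$.

If $D$ is a cone, regard it as a subset of $\R$ through one $\sigma\in X$. For $\varepsilon>0$ the set
\[\{(u,v)\in W\mid |v-u|\le\varepsilon u\}\]
is a subsemimodule. For small positive rational $t$ it contains $(1,1)+t(1,c)$, whose coordinates differ. But the intersection of these sets contains only pairs with $u=v$. This contradicts the chain condition.

Let $D$ be a simple $\ell$-group. We may assume $c>1$: if $c\not\le1$, add $(1,1)$ to $(1,c)$, and if $c<1$, multiply $(1,c)$ by $c^{-1}$ and exchange the coordinates. For $1\le t\le c$ we have
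\[(1,t)=(1,1)+tc^{-1}(1,c)\in W .\]
The set $W_t:=\{(u,v)\in W\mid v\le ut\}$ is a subsemimodule, and for $1\le s\le c$ it contains $(1,s)$ if and only if $s\le t$. So the interval $[1,c]$ satisfies the descending chain condition. Hence $D$ has an \emph{atom} $p$, that is, an element covering $1$.

We now use standard facts on $\ell$-groups~\cite[Chapter XIII]{bi}. Distinct atoms have meet $1$, so they commute. By Riesz decomposition, an element between $1$ and a product of atoms is a product of some of these atoms. So any set of atoms generates an abelian convex $\ell$-subgroup. The one generated by all atoms is normal, so it equals $D$, and $D$ is abelian. Then the one generated by $p$ is normal too. Therefore $D\cong\Zm$, contrary to assumption.
\end{proof}

\subsection{Artinian semirings}

If $R$ is congruence-simple and $|RR|=1$, then $(R,+)$ is a commutative semigroup with only two congruences. As is well known, it is then a group of prime order or has two elements. So every infinite congruence-simple semiring satisfies $|RR|>1$.

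\begin{proof}[Proof of Theorem~\ref{main}]
Only necessity remains to be shown. Let $R$ be infinite, artinian and congruence-simple.

We first show that $R$ is balanced. Otherwise, by symmetry, we may assume that some left absorbing element is not absorbing. Let $C$ be the set of left absorbing elements. It is a left ideal, and it has at least two elements, since its only element would otherwise be absorbing. Also $(C,+)$ is a semilattice, and each of its subsemilattices is a right ideal of $R$. So $C$ is finite by Lemma~\ref{semilattice}. The congruence `$rc=sc$ for all $c\in C$' distinguishes the elements of $C$, so it is equality. Hence $R$ embeds in the finite set of maps $C\to C$, a contradiction.

Choose $L$ minimal under inclusion among the left ideals with $L^\circ\ne\emptyset$. Since $R$ is balanced, $|L|\ge2$, so $L$ is a minimal left ideal. Likewise there is a minimal right ideal. By Theorem~\ref{structure}, we may assume that $R\subseteq\End(M,N)$ is bounded and dense over a semiring $D$ of Example~\ref{list}. By Lemma~\ref{transfer}, Proposition~\ref{dcc} applies to $N$. By symmetry it applies to $M$.

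If $D$ is a division ring, then $M$ and $N$ are dual vector spaces of some finite dimension $n$. So $F$ consists of all linear maps of $M$, and $R\cong\Mat_n(D)$. This is case (1).

If $D$ is $\B$, $\T$, or $V(G)$ with $G$ finite, then $M$ is finite. So is $R$, and these cases do not occur.

If $D$ is $\Zm$, or $V(G)$ with $G$ infinite, then the pair has finite type. By Remark~\ref{bounded} we are in case (3) or (4).

In the remaining cases $N=Dy_0$. Then every $x\in M$ equals $x_0\pr{y_0}x$, since both elements have the same value at $y_0$. So $e=x_0\otimes y_0$ is the identity map, and $R=eRe\cong D$ by Lemma~\ref{corner}. This is case (2).
\end{proof}

\subsection{Semirings with zero}

Here the corner can be found from one side alone. The use of annihilators follows the proof of the density result in~\cite{zu}.

\begin{proof}[Proof of Theorem~\ref{zero}]
Suppose that $R$ is infinite. Then $|RR|>1$, and $R$ is balanced because it has a zero. A congruence-simple semiring with zero that is not a ring has idempotent addition, whatever its cardinality~\cite[Proposition 3.1]{zu}. Thus $u+v=0$ forces $u=v=0$. It follows that
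\[x\equiv y\quad:\Longleftrightarrow\quad\text{for all }a,b\in R:\ (axb=0\Leftrightarrow ayb=0)\]
is a congruence. By Lemma~\ref{faithful}(1) and its dual, $RxR\ne\{0\}$ for $x\ne0$. So $\equiv$ is equality.

We claim that there is $x\ne0$ such that, for all $a,b\in R$,
\begin{equation}\label{rankone}
axb=0\quad\Longleftrightarrow\quad ax=0\ \text{ or }\ xb=0 .
\end{equation}
If $R$ is left artinian, take $x\ne0$ in a minimal left ideal. Whenever $ax\ne0$ we have $x\in Rax$, so that $axb=0$ implies $xb=0$. If $R$ is left noetherian, take $x\ne0$ whose left annihilator is maximal among those of nonzero elements. Whenever $xb\ne0$, the elements $x$ and $xb$ have the same left annihilator, so that $axb=0$ implies $ax=0$. This proves the claim.

Let $t\in R$ with $xtx\ne0$. Applying~\eqref{rankone} to each of the two occurrences of $x$, we see that $a(xtx)b=0$ if and only if $ax=0$ or $xb=0$. Hence $xtx\equiv x$, that is, $xtx=x$. Such a $t$ exists by Lemma~\ref{faithful}(2), applied to $Rx$ and to $x\ne0$. So $xRx=\{0,x\}$, and $e:=xt$ is a nonzero idempotent with $eRe=\{0,e\}\cong\B$.

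By Proposition~\ref{density}, $R$ is dense for a dual pair $(M,N)$ over $\B$. By Lemma~\ref{transfer}, the subsemimodules of $N$ satisfy one of the two chain conditions. In the descending case, $N$ is finite by Proposition~\ref{dcc}. In the ascending case, $N$ is a finitely generated semilattice, so it is finite too. Then $M\subseteq\B^N$ is finite, and so is $R$, a contradiction.
\end{proof}

\section{The family of dense semirings}\label{family}

\subsection{Isomorphy}

An isomorphism of triples $(D_1,M_1,N_1)\to(D_2,M_2,N_2)$ consists of three additive bijections that respect the multiplication of scalars, the two actions and the pairing. It induces an isomorphism $\End(M_1,N_1)\to\End(M_2,N_2)$.

\begin{prop}\label{iso}
For $i=1,2$, let $R_i\subseteq\End(M_i,N_i)$ be dense over a division semiring $D_i$. Then every isomorphism $R_1\to R_2$ is induced by an isomorphism of triples.
\end{prop}

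\begin{proof}
Let $R\subseteq\End(M,N)$ be dense, and let $f\in R$ be an idempotent such that $Rf$ is a minimal left ideal. We show that $f=x\otimes y$ with $\pr yx=1$. As $f$ is not absorbing, $y:=y_1f$ is regular for some $y_1\in N$. The left ideal $\{x\otimes y\mid x\in M\}$ has at least two elements and lies in $Rf$, so it equals $Rf$. Hence $f=x\otimes y$ for some regular $x$. Now $f^2=f$ reads $x\pr yx\otimes y=x\otimes y$. Since $x$ and $y$ both take the value $1$, this gives $\pr yx=1$.

By Lemma~\ref{corner}, idempotents $f$ of this kind exist, and for each of them $(fRf,Rf,fR)$ is a copy of $(D,M,N)$ with the same action of $R$. An isomorphism $R_1\to R_2$ maps such an idempotent to another one. Its restrictions to the three subsets form the required isomorphism of triples.
\end{proof}

\subsection{Pairs of finite type}

\begin{rem}\label{matrices}
Let $P$ be a finite matrix over $\Zm$ or $V(G)$, with at least one invertible entry. Let $M$ consist of the nonempty right linear combinations of its columns $P_j$, and $N$ of the nonempty left linear combinations of its rows $P^i$. For $x=\sum_jP_jv_j$ and $y=\sum_iu_iP^i$ put
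\[\pr yx:=\sum_iu_ix_i=\sum_jy_jv_j .\]
The two expressions show that this is well defined, and it makes $(M,N)$ a dual pair.

This pair has finite type. Over $\Zm$, the differences between coordinates of vectors in $M$ are bounded. Over $V(G)$, a vector in $M$ arises from a multiple of a single column by changing some coordinates to $\infty$. The same holds for $N$.

Conversely, every pair of finite type arises in this way from the matrix $(\pr{y_i}{x_j})$ of orbit representatives. An operator $r$ is determined by the matrix $(\pr{y_i}{rx_j})$, whose columns lie in $M$ and whose rows lie in $N$.
\end{rem}

\subsection{Examples}

The semirings in classes (1) and (2) of Theorem~\ref{main} are artinian, those in class (2) having only one left and one right ideal. The next two examples belong to classes (3) and (4).

\begin{exmp}
For every pair of finite type over $\Zm$, the semiring $\End(M,N)$ is artinian. By Remark~\ref{matrices}, its elements are described by integer matrices in which the differences between entries are bounded. So it has finitely many orbits under the scalars. It contains the scalar operators, so each one-sided ideal is a union of orbits.

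For instance, fix $n,k\ge1$, and consider the integer $n\times n$ matrices in which any two entries in a common row or column differ by at most $k$. Under max-plus operations they form $\End(M,N)$, where $P$ has $0$ on the diagonal and $-k$ elsewhere. This is an infinite congruence-simple semiring with one, and it has only finitely many one-sided ideals.
\end{exmp}

\begin{exmp}
Let $P$ be the $n\times n$ matrix over $V(G)$ with $1$ on the diagonal and $\infty$ elsewhere. Then $F$ is the Brandt semigroup $\{(i,g,j)\mid 1\le i,j\le n,\ g\in G\}\cup\{\infty\}$, with idempotent addition in which distinct elements have sum $\infty$. It is congruence-simple, and it has $2^n$ left ideals and $2^n$ right ideals.
\end{exmp}

The last example, modelled on the Baer--Levi semigroups, shows that the chain condition in Theorem~\ref{main} is needed on both sides.

\begin{exmp}\label{onesided}
Let $R$ be the set of bounded, continuous, strictly increasing functions $\R\to\R$, with pointwise maximum as addition and composition as multiplication. For $f,g\in R$, the map $gf^{-1}$ is an increasing homeomorphism between bounded open intervals, so it extends to an element of $R$. Hence $Rf=R$ for all $f$, and $R$ is its only left ideal.

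Let $\sim$ be a congruence, and suppose that $f\sim g$ and $f(t)<g(t)$ for some $t\in\R$. Choose $s\in R$ with image so close to $t$ that $\sup fs<\inf gs$. Whenever $u,v\in R$ satisfy $\sup u<\inf v$, the maps $u(fs)^{-1}$ and $v(gs)^{-1}$ have a common extension $h\in R$. Then $u=hfs\sim hgs=v$. Any two elements of $R$ admit a common such $v$, so $\sim$ is total.

Thus $R$ is infinite, left artinian and congruence-simple. It has no multiplicative idempotent, whereas every semiring in Theorem~\ref{main} has one.
\end{exmp}

\end{document}
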